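# Hardy inequalities in periodically twisted tubes: large perturbations and counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Briet, Hammedi and Krejčiřík proved a Hardy inequality for tubes with twisting rate $\beta+\varepsilon(s)$, assuming that $\beta\varepsilon\ge0$, that both $\beta$ and $\varepsilon$ are small, and that the cross-section is $C^4$. They conjectured that a Hardy inequality holds whenever $\beta\varepsilon\ge 0$, and also at large coupling. We show that either smallness assumption alone suffices, with no boundary regularity. For $|\beta|$ below a threshold depending only on the cross-section, we prove the first conjecture, and the second for all compactly supported profiles. We then show that both conjectures are false in general, for every $\beta\neq0$. Finally, we prove a corrected large-coupling statement valid for all $\beta\ne0$.

## 1. Introduction and results

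Let $\omega\subset\mathbb R^2$ be a bounded, open, connected set, and let $a=\sup_{x\in\omega}|x|$. We use polar coordinates $(r,\tau)$, write $L=\partial_\tau$, and denote by $R_t$ the rotation by the angle $t$. For a locally Lipschitz function $\theta:\mathbb R\to\mathbb R$, put
$$\Omega_\theta=\{(s,x)\in\mathbb R\times\mathbb R^2: x\in R_{\theta(s)}\omega\},\qquad \theta'=\beta+\varepsilon,\qquad \Theta(s)=\int_0^s\varepsilon .$$
Here $\beta\ne0$ is a constant and $\varepsilon\in L^\infty_{\rm loc}(\mathbb R)$. Reflecting $s\mapsto-s$ if necessary, **we assume $\beta>0$.**

Let $\lambda=\lambda(\omega,\beta)$ be the lowest Dirichlet eigenvalue of $-\Delta-\beta^2L^2$ in $\omega$, and let $\chi>0$ be its normalised eigenfunction. If $\varepsilon\in C_c^\infty(\mathbb R)$, the essential spectrum of the Dirichlet Laplacian in $\Omega_\theta$ is $[\lambda,\infty)$ [EK, BKRS]. We study the Hardy inequality
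$$\int_{\Omega_\theta}\big(|\nabla u|^2-\lambda|u|^2\big)\ \ge\ c\int_{\Omega_\theta}\frac{|u|^2}{1+s^2}\qquad\text{for all }u\in H^1_0(\Omega_\theta),\tag{H}$$
with some $c>0$.

Call $\omega$ *asymmetric* if $\omega\setminus R_t\omega$ has positive measure for some $t$. If $\omega$ is the interior of its closure (for example, if it is Lipschitz), this just means that $\omega$ is not rotationally invariant.

### Known results

For $\beta=0$, inequality (H) is due to Ekholm, Kovařík and Krejčiřík [EKK]; see also [K, KZ]. For $\beta\neq0$, Exner and Kovařík [EK] showed that a local slowdown of the twist creates an eigenvalue below $\lambda$.

Briet, Hammedi and Krejčiřík [BHK, Theorem 1] proved (H) when $\omega$ is asymmetric and $C^4$, $0\le\varepsilon\not\equiv0$, and **both** $\beta$ and $\|\varepsilon\|_\infty$ are small. For $0\le\beta\varepsilon a^2\le2$ they showed that there is no spectrum below $\lambda$. When $\|\beta\varepsilon\|_\infty a^2<2$ they also obtained a local Hardy inequality, whose weight vanishes where $\varepsilon L\chi=0$. They conjectured a Hardy inequality, with some nontrivial weight, in two cases:

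* **Conjecture 1:** whenever $0\le\varepsilon\not\equiv0$.
* **Conjecture 2:** whenever $\theta'=\beta+\alpha\varepsilon$, $\varepsilon\not\equiv0$, and $|\alpha|$ is large enough.

Briet, Abdou Soimadou and Krejčiřík [BAK] proved the analogue of Conjecture 1 for planar sheared strips, and the absence of bound states for a class of strong shears. Bruneau, Miranda, Parra and Popoff [BMPP] studied weak perturbations of periodically twisted tubes. Exner and Spitzkopf [ES] recently extended the results of [EKK] and [EK] to soft waveguides. To my knowledge, [BHK] remains the best result on (H) for $\beta\ne0$, and both conjectures have remained open.

### New results

**Theorem 1 (perturbations of any size).** *For every asymmetric $\omega$ there is $\beta_*=\beta_*(\omega)>0$ with the following property. If $0<\beta\le\beta_*$, then (H) holds for every $\varepsilon\not\equiv0$ such that*
$$\operatorname*{osc}_{[s-1,s+1]}\Theta\ge1\quad\text{for almost every $s$ with }\varepsilon(s)<0.\tag{1}$$
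*In particular, for these $\beta$, Conjecture 1 holds, and Conjecture 2 holds for every bounded, compactly supported $\varepsilon$.*

For the last assertion, note that $s\mapsto\operatorname{osc}_{[s-1,s+1]}\Theta$ is continuous and positive on the essential support of $\varepsilon$. If that support is compact, $\alpha\varepsilon$ therefore satisfies (1) for large $|\alpha|$.

**Theorem 2 (any background twist).** *Let $\omega$ be asymmetric, $\beta>0$, and $0\le\varepsilon\not\equiv0$. Then (H) holds under either of the following conditions:*

*(i) $\beta\varepsilon a^2\le2$ almost everywhere;*

*(ii) $L^2\log\chi\le0$ in $\omega$.*

Condition (ii) holds for all $\beta$ when $\omega$ is a circular or annular sector centred at the origin, since then $\chi=f(r)\sin(\pi\tau/\tau_0)$. Theorem 1 and Theorem 2(i) each contain [BHK, Theorem 1].

**Theorem 3 (both conjectures fail in general).** *Let $\beta>0$ be arbitrary.*

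*(i) There are a smooth asymmetric domain $\omega$ in the unit disc, a function $0\le\varepsilon\in C_c^\infty(\mathbb R)$ and $\alpha_0\in\mathbb R$ such that the tube with $\theta'=\beta+\alpha\varepsilon$ has an eigenvalue below $\lambda$ for every $\alpha\in\alpha_0+2\pi\mathbb Z$.*

*(ii) There are a smooth, asymmetric, simply connected domain $\omega$ in the unit disc and $0\le\varepsilon\in C_c^\infty(\mathbb R)$ such that the tube with $\theta'=\beta+\varepsilon$ has an eigenvalue below $\lambda$. If $\beta$ is large enough, one can also arrange that $\beta\varepsilon\le9$.*

Thus speeding up the twist can create a bound state. The threshold $\beta_*$ must depend on the shape of $\omega$, not only on $a$. The constant $2$ in Theorem 2(i) cannot be replaced by $9$.

For the last result, let $\varepsilon\not\equiv0$ be bounded, with compact essential support $K$. Let $Z_1,Z_2,\dots$ be the components of $\mathbb R\setminus K$, and let $\Theta_j$ be the constant value of $\Theta$ on $Z_j$.

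**Theorem 4 (corrected Conjecture 2).** *Let $\omega$ be an asymmetric Lipschitz domain, let $\beta>0$, and let $\theta'=\beta+\alpha\varepsilon$.*

*(i) There are $\alpha_*,d>0$ and a finite set $\mathcal J$ of indices such that (H) holds whenever $|\alpha|\ge\alpha_*$ and $|e^{i\alpha\Theta_j}-1|<d$ for all $j\in\mathcal J$.*

*(ii) If $\overline\omega$ contains no circle of positive radius centred at the origin, then (H) holds for all sufficiently large $|\alpha|$.*

*In both cases $c$ is independent of $\alpha$.*

By simultaneous Diophantine approximation, the phase condition in (i) holds for arbitrarily large $\alpha$. So in the example of Theorem 3(i), the discrete spectrum appears and disappears infinitely often as $\alpha\to\infty$.

## 2. Preliminaries

From now on, $\nabla$ is the gradient in $x$, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mathbb R^2)$. Functions on $\omega$ are extended by zero.

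Let $U_tv=v\circ R_t$. This is a unitary group with generator $L$. To a function $u$ on $\Omega_\theta$ we associate $\psi(s)=U_{\theta(s)}u(s)$. Then
$$D\psi:=\partial_s\psi-\theta'L\psi=U_\theta\,\partial_su .$$
By density it suffices to consider real Lipschitz functions $\psi$ with compact support in $\mathbb R\times\omega$. Put
$$N(s)=\|\psi(s)\|,\qquad e(s)=\|D\psi\|^2+\|\nabla\psi\|^2-\lambda N^2,\qquad Q[\psi]=\int_{\mathbb R}e .$$
Then $Q[\psi]$ is the left side of (H). Since $\langle\psi,L\psi\rangle=0$,
$$NN'=\langle\psi,D\psi\rangle,\qquad |N'|\le\|D\psi\|.\tag{2}$$
For smooth functions $\kappa_1,\kappa_2$ of $s$ with $\kappa_1^2+\kappa_2^2=1$, we have the IMS localisation formula
$$Q[\psi]=Q[\kappa_1\psi]+Q[\kappa_2\psi]-\int(\kappa_1'^2+\kappa_2'^2)N^2.\tag{3}$$

Write $\zeta=L\chi$ and $z=\|\zeta\|$. Note that $\langle\zeta,\chi\rangle=0$. If $\omega$ is asymmetric, then $z>0$, also for $\beta=0$. Otherwise $\chi$ would be radial, and $\omega=\{\chi>0\}$ would be rotationally invariant up to null sets.

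**Lemma 5.** *Suppose that $Q[\psi]\ge c\int N'^2$ for all $\psi$. Suppose also that either $Q[\psi]\ge cN(0)^2$ for all $\psi$, or $Q[\psi]\ge\int\mu N^2$ for all $\psi$, where $0\le\mu\not\equiv0$. Then (H) holds.*

*Proof.* The classical Hardy inequality, applied to $N-N(0)$, gives
$$\int\frac{N^2}{1+s^2}\le2\pi N(0)^2+8\int N'^2.$$
This settles the first case. For the second, average the inequality $N(0)^2\le2N(s)^2+2|s|\int N'^2$ over a bounded set of positive measure on which $\mu$ has a positive lower bound. ∎

## 3. Proof of Theorem 1

Where $\Theta$ oscillates by a definite amount, we obtain an energy gain independent of $\beta$. Elsewhere $\varepsilon$ has small integral, but it may have arbitrarily tall spikes. We treat these by comparing with a frame whose rotation speed is a Calderón–Zygmund truncation of $\theta'$.

In this section, $c,c_0,C>0$ depend only on $\omega$, and "small $\beta$" means below a threshold depending only on $\omega$. Let $E<E_2$ be the first two Dirichlet eigenvalues of $-\Delta$ in $\omega$, and let $\chi_0>0$ be the normalised ground state.

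### Step 1. A uniform local estimate

The next lemma is a variant of the local twisting estimates in [EKK, K]. Its constant involves no bound on $\theta'$.

**Lemma 6.** *For every $d>0$ there is $\nu=\nu(\omega,d)>0$ such that, on every closed interval $J$ of length $3$ with $\operatorname{osc}_J\theta\ge d$,*
$$\mathcal E:=\int_J\big(\|D\psi\|^2+\|\nabla\psi\|^2-EN^2\big)\ge\nu\int_JN^2 .$$

*Proof.* The function $t\mapsto|\omega\setminus R_t\omega|=\frac12|\omega\,\triangle\, R_t\omega|$ is even and subadditive. Its zero set is therefore a subgroup of $\mathbb R$, which is proper by asymmetry. Hence we can fix $t_0\in(0,d/2]$ such that both sets $A_\pm=\omega\setminus R_{\pm t_0}\omega$ have positive measure.

Since $\|\nabla\psi\|^2\ge EN^2$, we have $\|u(s)-u(s')\|^2\le3\mathcal E$ for $s,s'\in J$. Choose $s_0\in J$ with $\|\nabla\psi(s_0)\|^2-EN(s_0)^2\le\mathcal E/3$. Then $\psi(s_0)=f\chi_0+v$, where $f\in\mathbb R$ and $(E_2-E)\|v\|^2\le\mathcal E/3$.

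For one choice of sign there is $s_1\in J$ with $\theta(s_1)=\theta(s_0)\pm t_0$. The function $u(s_1)$ vanishes on $R_{\theta(s_0)}A_\pm$. Therefore
$$|f|\,\|\chi_0\|_{L^2(A_\pm)}\le\|u(s_0)-u(s_1)\|+\|v\|\le C\sqrt{\mathcal E}.$$
The lemma follows, because $N(s)\le|f|+\|v\|+\sqrt{3\mathcal E}$ on $J$. ∎

### Step 2. Transverse estimates

We have $E\le\|\nabla\chi\|^2\le\lambda\le E+\beta^2a^2E$. The gap $E_2>E$ and positivity imply that $\chi\to\chi_0$ in $H^1_0(\omega)$ as $\beta\to0$. By strong continuity of $U_t$, there is thus $\delta=\delta(\omega)\in(0,1)$ such that, for small $\beta$,
$$c\le z\le C,\qquad\langle U_t\zeta,\zeta\rangle\ge z^2/2\quad\text{for }|t|\le\delta.\tag{4}$$

Replacing $\psi$ by $|\psi|$ changes neither $Q$ nor $N$, so we assume $\psi\ge0$. For each $s$ put
$$w=\psi-N\chi,\qquad y=\|\nabla w\|,\qquad w^\perp=\psi-\langle\psi,\chi\rangle\chi.$$
Since $\langle\psi,\chi\rangle\ge0$, we have $0\le N-\langle\psi,\chi\rangle\le\|w^\perp\|$. Hence $y\le C\|\nabla w^\perp\|$. The second eigenvalue of $-\Delta-\beta^2L^2$ is at least $E_2$, so for small $\beta$
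$$\|\nabla\psi\|^2+\beta^2\|L\psi\|^2-\lambda N^2\ge(1-\lambda/E_2)\|\nabla w^\perp\|^2\ge c_0y^2 .$$
Inserting $L\psi=N\zeta+Lw$ and $\|Lw\|\le ay$, we get
$$\|\nabla\psi\|^2-\lambda N^2\ge(c_0-\beta^2a^2)y^2+\beta^2z^2N^2-2\beta^2N\langle\zeta,L\psi\rangle.\tag{5}$$

### Step 3. The comparison frame

Call the cell $[k,k+1]$, $k\in\mathbb Z$, *strong* if $\operatorname{osc}_{[k-1,k+2]}\Theta\ge\delta$, and *weak* otherwise. Let $S$ be the union of the strong cells, and let $S^*$ be the union of the corresponding intervals $[k-1,k+2]$. Put $\gamma(s)=\min\{1,\operatorname{dist}(s,S)\}$, with $\gamma\equiv1$ if $S=\emptyset$. Then $\gamma=0$ on $S$ and $\gamma=1$ off $S^*$.

On a weak cell, (1) gives $\varepsilon\ge0$ almost everywhere, and the integral of $\varepsilon$ is less than $\delta<1$. In each weak cell, take the maximal dyadic subintervals on which the mean of $\varepsilon$ exceeds $1$. Let $\mathcal B$ be the union of all these intervals. By maximality their means lie in $(1,2]$. By Lebesgue's differentiation theorem, $\varepsilon\le1$ almost everywhere off $S\cup\mathcal B$.

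Define $\tilde\varepsilon$ by replacing $\varepsilon$ with its mean on each selected interval and leaving it unchanged elsewhere. Put $\eta(s)=\int_0^s(\varepsilon-\tilde\varepsilon)$. Then $\eta$ is locally Lipschitz, and
$$|\eta|\le\delta,\qquad\eta=0\text{ off }\mathcal B,\qquad \mathbf 1_{\mathcal B}\le\tilde\varepsilon\le2\ \text{ a.e. off }S.\tag{6}$$

Set $\xi(s)=U_{\eta(s)}\zeta$ and $p(s)=\langle\xi,\psi\rangle=\langle\zeta,U_{-\eta}\psi\rangle$. Differentiating the last expression gives
$$p'=\langle\xi,D\psi\rangle+(\beta+\tilde\varepsilon)\langle\xi,L\psi\rangle.\tag{7}$$
Since $\gamma Np$ is Lipschitz with compact support,
$$Q[\psi]=\int_{\mathbb R}\tilde e,\qquad\text{where }\ \tilde e:=e+2\beta(\gamma Np)'.$$

### Step 4. The estimate on $S^*$

Take $\beta\le\delta/6$. Then $\operatorname{osc}\theta\ge\delta/2$ on each interval $[k-1,k+2]$ making up $S^*$. Almost every point lies in at most three of these intervals. The function $e_0=e+(\lambda-E)N^2$ is nonnegative, so Lemma 6 gives $\int_{S^*}e_0\ge c\int_{S^*}N^2$. Consequently
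$$\int_{S^*}e_0\ge c\int_{S^*}\sigma,\qquad\text{where }\ \sigma:=\|D\psi\|^2+\|\nabla\psi\|^2+N^2.$$
By (2), (6) and (7), and because $\gamma=0$ on $S$, we have $|(\gamma Np)'|\le C\sigma$ almost everywhere. Also $\lambda-E\le C\beta^2$. Hence, for small $\beta$,
$$\int_{S^*}\tilde e\ge c\int_{S^*}(N'^2+N^2).\tag{8}$$

### Step 5. The estimate off $S^*$

Here $\gamma=1$. Using (7) and completing the square, we find
$$\tilde e=\|D\psi+\beta N\xi\|^2+2\beta N'p-\beta^2z^2N^2+2\beta(\beta+\tilde\varepsilon)N\langle\xi,L\psi\rangle+\|\nabla\psi\|^2-\lambda N^2 .$$
Where $N>0$, pairing with $\psi/N$ gives $\|D\psi+\beta N\xi\|\ge|N'+\beta p|$. The same bound holds almost everywhere on $\{N=0\}$, where $N'=p=0$. Moreover,
$$(N'+\beta p)^2+2\beta N'p\ge\tfrac12N'^2-7\beta^2p^2.$$
Together with (5), this yields
$$\tilde e\ge\tfrac12N'^2-7\beta^2p^2+2\beta^2N\langle\xi-\zeta,L\psi\rangle+2\beta\tilde\varepsilon N\langle\xi,L\psi\rangle+(c_0-\beta^2a^2)y^2.\tag{9}$$

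Now $\xi=\zeta$ off $\mathcal B$, and $p=\langle\xi-\zeta,\psi\rangle+\langle\zeta,w\rangle$. So, by (6),
$$p^2+N|\langle\xi-\zeta,L\psi\rangle|\le C(\mathbf 1_{\mathcal B}N^2+y^2)\le C(\tilde\varepsilon N^2+y^2).$$
By (4) and (6),
$$N\langle\xi,L\psi\rangle\ge\tfrac12z^2N^2-zaNy\ge\tfrac14z^2N^2-a^2y^2 .$$
Insert these bounds into (9) and use $0\le\tilde\varepsilon\le2$. For small $\beta$ we obtain
$$\tilde e\ge\tfrac12N'^2+\big(\tfrac12\beta z^2-C\beta^2\big)\tilde\varepsilon N^2+(c_0-C\beta)y^2\ge\tfrac12N'^2+c\beta\tilde\varepsilon N^2 .$$

Combining this with (8) gives
$$Q[\psi]\ge c\int_{\mathbb R}N'^2+c\int_{S^*}N^2+c\beta\int_{\mathbb R\setminus S^*}\tilde\varepsilon N^2 .$$
If $S^*$ is empty, then $\tilde\varepsilon\not\equiv0$, because $0\le\varepsilon\not\equiv0$. So in either case Lemma 5 gives (H). ∎

## 4. Proof of Theorem 2

We use the ground-state decomposition of [BHK]. Case (ii) follows the idea of [BAK]. The additional ingredient is a bound on $N'$ that holds for all $\beta$ and needs no boundary regularity.

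Put $g=L\chi/\chi$ and $Bv=\chi\nabla(v/\chi)$. The equation for $\chi$ gives, for Lipschitz $v$ with compact support in $\omega$,
$$\|\nabla v\|^2+\beta^2\|Lv\|^2-\lambda\|v\|^2=\|Bv\|^2+\beta^2\|Lv-gv\|^2.\tag{10}$$
In particular, $v\mapsto Bv$ and $v\mapsto gv$ are bounded from $H^1_0(\omega)$ to $L^2$.

Let $G(s)=\langle g\psi,\psi\rangle$. Expanding the squares and using (10), we get
$$e+\beta G'=q:=\|D\psi+\beta g\psi\|^2+\|B\psi\|^2+2\beta\varepsilon\langle g\psi,L\psi\rangle.\tag{11}$$
Thus $Q[\psi]=\int q$. Also, by (2),
$$NN'=\langle\psi,D\psi+\beta g\psi\rangle-\beta G.\tag{12}$$
We claim that in both cases of the theorem
$$q\ge\frac{N'^2}{1+\beta^2a^2}\qquad\text{and}\qquad q\ge\int_\omega W\psi^2,\tag{13}$$
for some function $0\le W\not\equiv0$ on $\mathbb R\times\omega$.

*Case (i).* Put $m=\beta\varepsilon r^2$. Since $r<a$ in $\omega$, we have $0\le m<2$. The angular component of $B\psi$ is $(L\psi-g\psi)/r$, so
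$$q\ge\|D\psi+\beta g\psi\|^2+\int_\omega r^{-2}P,\qquad P:=(L\psi)^2-2(1-m)g\psi\,L\psi+(g\psi)^2.$$
Completing the square in two ways gives
$$P\ge m(2-m)g^2\psi^2,\qquad P\ge\big(g\psi-(1-m)L\psi\big)^2 .$$
The first bound gives the weight $W=\beta\varepsilon(2-m)g^2$. Since $m$ is radial, $G=\langle\psi,g\psi-(1-m)L\psi\rangle$. The second bound therefore gives $|G|\le aN(\int_\omega r^{-2}P)^{1/2}$. Now (12) and the Cauchy–Schwarz inequality give the first inequality in (13). This argument applies in particular at every $s$ with $\varepsilon(s)=0$.

*Case (ii).* Here $2\langle g\psi,L\psi\rangle=-\int_\omega(Lg)\psi^2$, so we take $W=-\beta\varepsilon Lg\ge0$. If $Lg\equiv0$, then by density $\langle gv,Lv\rangle=0$ for all $v\in H_0^1(\omega)$, which is false for $v=\chi$. Hence $W\not\equiv0$. Finally, $|G|=|\langle\psi,g\psi-L\psi\rangle|\le aN\|B\psi\|$, and (12) again gives the first inequality in (13).

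By Lemma 5 it remains to prove $Q[\psi]\ge cN(0)^2$. We use the standard null-sequence argument of criticality theory. If the bound fails, there are $\psi_n\ge0$ with $N_n(0)=1$ and $Q[\psi_n]\to0$. By (13), $N_n\to1$ locally uniformly. By (3) and $Q\ge0$, the corresponding functions $u_n$ are bounded in $H^1(J\times\mathbb R^2)$ for every bounded interval $J$. A subsequence therefore converges in $L^2_{\rm loc}(\mathbb R^3)$ and almost everywhere to some $u\ge0$ with $u\not\equiv0$.

The Cauchy–Schwarz inequality for the nonnegative form $Q$ shows that $-(\partial_s^2+\Delta)u=\lambda u$ in the connected set $\Omega_\theta$. Hence $u>0$ there, by the strong maximum principle. But (13) and Fatou's lemma give $\int W\,(U_\theta u)^2=0$, a contradiction. ∎

## 5. Proof of Theorem 3

Call a compactly supported function $u$ *binding* if $\int(|\nabla_{s,x}u|^2-\lambda u^2)<0$. When $\varepsilon\in C_c^\infty$, a binding function in $H^1_0(\Omega_\theta)$ yields an eigenvalue below $\lambda$. Shrinking $\omega$ can only increase $\lambda$, so a binding function stays binding when $\omega$ is shrunk.

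### Part (i)

The idea is that a rapid forward turn by slightly less than $2\pi$ imitates a small backward turn. Start with the slit disc
$$\omega_0=\{r<1\}\setminus\{r=\tfrac12,\ 0\le\tau\le\pi\}.$$
For this domain, too, $z>0$. Indeed, a radial function in $H^1_0(\omega_0)$ has zero trace on the slit. It therefore vanishes on the whole circle $r=\frac12$, whereas $\chi>0$ in $\omega_0$.

Let $\theta_0(0)=0$, with $\theta_0'=0$ on $(0,1)$ and $\theta_0'=\beta$ elsewhere. As in [EK],
$$Q[f(s)\chi]=\int f'^2+z^2\int(\theta_0'^2-\beta^2)f^2.$$
This is negative if $f=1$ on $(0,1)$ and $f$ decreases to zero slowly enough. So there is a binding function $u\in C_c^\infty(\Omega_{\theta_0})$.

The set $A_0=\{R_{-\theta_0(s)}x:(s,x)\in\operatorname{supp}u\}$ is a compact subset of $\omega_0$. Fix $n$ so large that the compact set $A_1=\bigcup_{|t|\le\beta/n}R_tA_0$ also lies in $\omega_0$. The discontinuous function
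$$\tilde\theta(s)=\beta s-\frac\beta n\,\#\{1\le j\le n:\ j/n\le s\}$$
satisfies $|\tilde\theta-\theta_0|\le\beta/n$.

The $n$ circles $\{s=j/n,\ r=\frac12\}$ have zero capacity in $\mathbb R^3$. Multiplying $u$ by smooth logarithmic cutoffs around them changes it arbitrarily little in $H^1$ and does not enlarge its support. We may therefore assume that $u$ is binding and that, for some $d\in(0,\frac1{2n})$,
$$u=0\quad\text{where }|s-j/n|<d\text{ and }|r-\tfrac12|<d,\qquad j=1,\dots,n .$$
Let $r_0<1$ be the maximum of $r$ on $\operatorname{supp}u$. Then $A_2=\{r\le r_0,\ |r-\frac12|\ge d\}$ is a rotationally invariant compact subset of $\omega_0$.

Let $\varepsilon$ be a sum of $n$ smooth nonnegative bumps of integral $1$, the $j$-th being supported in $(j/n-d,j/n+d)$. For $\alpha\in-\beta/n+2\pi\mathbb Z$, put $\theta(s)=\beta s+\alpha\int_{-\infty}^s\varepsilon$. Take any $(s,x)\in\operatorname{supp}u$.

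* If $s$ lies in one of these $n$ intervals, then $x\in A_2$, so $R_{-\theta(s)}x\in A_2$.
* Otherwise $\theta(s)\equiv\tilde\theta(s)\pmod{2\pi}$, so $R_{-\theta(s)}x\in A_1$.

Choose a smooth connected domain $\omega$ with $A_1\cup A_2\subset\omega\Subset\omega_0$. For every such $\alpha$, the function $u$ is binding and is supported in the tube with cross-section $\omega$ and angle $\theta$.

Finally, $\omega$ is asymmetric. Otherwise the tube would be straight and its spectrum would start at $\lambda$. ∎

### Part (ii)

**Step 1. A periodic angle.** Fix $A>0$ and $\varrho\in(0,1)$. Let $\theta$ be the continuous increasing function with $\theta(0)=0$ and
$$\theta'=\beta+A\ \text{ when }\theta\in(0,2\pi\varrho)\ \mathrm{mod}\ 2\pi,\qquad\theta'=\beta\ \text{ otherwise}.$$
Then $e^{i\theta}$ has period $2\pi/\kappa$, where
$$\kappa=\frac{\beta(\beta+A)}{\beta+(1-\varrho)A}.$$
Write $e^{i\theta(s)}=\sum_nb_ne^{in\kappa s}$. Using $\theta$ as the integration variable gives
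$$|b_0|=\frac{A\sin\pi\varrho}{\pi(\beta+(1-\varrho)A)} .$$
We claim that $A$ and $\varrho$ can be chosen so that
$$\Lambda:=\sum_n\frac{|b_n|^2}{1+n^2\kappa^2}>\frac1{1+\beta^2}.\tag{14}$$
For any $\beta>0$, taking $\varrho$ close to $1$ and then $A$ large makes $|b_0|$ arbitrarily close to $1$. This gives (14).

For large $\beta$ we can instead take $\varrho=\frac13$ and $A=9/\beta$. Then
$$\kappa^2=\beta^2+6+O(\beta^{-2}),\qquad|b_0|^2=\frac{243}{4\pi^2}\beta^{-4}+O(\beta^{-6}).$$
Also $|\theta(s)-\kappa s|\le2\pi A/\kappa=O(\beta^{-2})$. Since $\operatorname{Re}b_1$ is the mean of $\cos(\theta(s)-\kappa s)$, we get $|b_1|\ge1-O(\beta^{-4})$. Keeping only the terms $n=0,1$ gives
$$\Lambda-\frac1{1+\beta^2}\ge\Big(\frac{243}{4\pi^2}-6\Big)\beta^{-4}+O(\beta^{-6}).$$
This is positive for large $\beta$, because $24\pi^2<243$.

**Step 2. A planar problem.** For $t>0$ put
$$V(\tau)=-t\cos\tau+\frac{t^2\sin^2\tau}{1+\beta^2}.$$
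For $v\in C_c^\infty(\mathbb R)$,
$$\int\big((1+\beta^2)v'^2+Vv^2\big)=(1+\beta^2)\int\Big(v'+\frac{t\sin\tau}{1+\beta^2}\,v\Big)^2\ge0.\tag{15}$$

Define the doubly periodic function
$$\Phi(s,y)=\operatorname{Re}\sum_n\frac{b_ne^{i(n\kappa s-y)}}{1+n^2\kappa^2}.$$
It solves $-\Phi_{ss}-\Phi_{yy}=\cos(y-\theta(s))$. Both $\Phi_s^2+\Phi_y^2$ and $\Phi\cos(y-\theta)$ have mean $\Lambda/2$. For $F=1+t\Phi$, the mean of
$$F_s^2+F_y^2+V(y-\theta(s))F^2\tag{16}$$
is therefore $\frac12t^2\big((1+\beta^2)^{-1}-\Lambda\big)+O(t^3)$. Fix $t$ so small that this is negative.

Cut $F$ off outside a block of $n\times n$ period cells, using a boundary layer of fixed width. The block contributes a negative multiple of $n^2$ to the integral of (16), and the layer contributes $O(n)$. Taking $n$ large and smoothing, we obtain $F\in C_c^\infty(\mathbb R^2)$ for which (16) has negative integral.

This integral involves $\theta$ only on a bounded interval, and depends continuously on $\theta$ in the uniform norm. We may therefore mollify $\theta$, and cut off $\theta'-\beta$ outside that interval. In this way we arrange that $\varepsilon=\theta'-\beta\in C_c^\infty(\mathbb R)$ and $0\le\varepsilon\le A$.

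Next replace $F$, $\theta$ and $V$ by $F(ks,ky)$, $\theta(ks)/k$ and $k^2V(k\tau)$. This preserves the integral of (16), the bounds on $\varepsilon$, and the nonnegativity of the left side of (15). For large $k$, the function $f(s,\tau)=F(s,\tau+\theta(s))$ belongs to $C_c^\infty(\mathbb R\times(-1,1))$, and
$$\mathcal I:=\iint\big((f_s-\theta'f_\tau)^2+f_\tau^2+Vf^2\big)\,ds\,d\tau<0 .$$

**Step 3. Realising $V$ by a variable thickness.** For large $M$ put
$$h(\tau)=\frac{\pi}{\sqrt{M+V(\tau)}},\qquad\omega_M=\{|\tau|<1,\ 1-h(\tau)<r<1\}.$$
If $v$ vanishes at both ends of a radial segment of $\omega_M$, then
$$\int v_r^2\,r\,dr=\int\Big(\big(\partial_r(\sqrt r\,v)\big)^2-\frac{(\sqrt r\,v)^2}{4r^2}\Big)dr.\tag{17}$$
This is at least $(M+V(\tau)-\frac14-o(1))\int v^2r\,dr$, uniformly in $\tau$ as $M\to\infty$. Now use $\beta^2+r^{-2}\ge1+\beta^2$ and apply (15) for each fixed $r$. This gives
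$$\lambda(\omega_M,\beta)\ge M-\tfrac14-o(1).$$

Take the trial function
$$\psi=f(s,\tau)\,r^{-1/2}\varphi(r,\tau),\qquad \varphi=\sqrt{2/h}\,\sin\big(\pi(1-r)/h\big).$$
It belongs to $H^1_0(\mathbb R\times\omega_M)$, and
$$\int\varphi^2dr=1,\qquad\int\varphi_r^2\,dr=M+V,\qquad\int\varphi_\tau^2\,dr=O\big((h'/h)^2\big)=O(M^{-2}).$$
Using (17) again, we get
$$\int_{\mathbb R}\big(\|D\psi\|^2+\|\nabla\psi\|^2-(M-\tfrac14)N^2\big)=\mathcal I+o(1).$$
So $Q[\psi]<0$ for large $M$.

Approximate $\psi$ by a function in $C_c^\infty(\mathbb R\times\omega_M)$ for which $Q$ is still negative. Then choose a smooth simply connected $\omega\Subset\omega_M$ containing the projection of its support. This domain lies in a sector, so it is asymmetric, and its tube carries a binding function. For large $\beta$ we have $\beta\varepsilon\le\beta A=9$. ∎

## 6. Proof of Theorem 4

After a rigid rotation, we may take $\theta=\beta s+\alpha\Theta$. Choose $\ell$ with $K\subset(-\ell,\ell)$, and put $J=[-\ell-1,\ell+1]$ and $I=[-\ell-2,\ell+2]$.

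**Step 1. Reduction to a local bound.** Apply (3) with $\kappa_1,\kappa_2\ge0$, $\kappa_1=1$ on $J$ and $\kappa_1=0$ off $I$. The function $\kappa_2\psi$ is supported where $\varepsilon=0$, so (13) gives $Q[\kappa_2\psi]\ge c\int((\kappa_2N)')^2$. Apply (2) to $\kappa_1\psi$, and note that $\sum_i((\kappa_iN)')^2\ge N'^2$. We obtain
$$Q[\psi]+C\int_IN^2\ge c\int_{\mathbb R}N'^2+c\int_J\big(\|D\psi\|^2+\|\nabla\psi\|^2\big),\tag{18}$$
with $c,C>0$ independent of $\alpha$. By (18) and Lemma 5, it suffices to prove $Q[\psi]\ge c\int_IN^2$ uniformly over the stated values of $\alpha$.

Suppose this is false. Then there are $\alpha_n$ and $\psi_n$ such that, with $Q_n$ denoting the form for $\alpha_n$,
$$|\alpha_n|\to\infty,\qquad\int_IN_n^2=1,\qquad\limsup Q_n[\psi_n]\le0.$$
In case (i) we can choose them so that $e^{i\alpha_n\Theta_j}\to1$ for every $j$, and we put $t_j=0$. In case (ii) we pass to a diagonal subsequence along which $e^{i\alpha_n\Theta_j}\to e^{it_j}$ for every $j$.

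By (18), $u_n$ is bounded in $H^1(J\times\mathbb R^2)$. By Rellich's theorem and equicontinuity in $s$, a subsequence converges to some $u$, weakly in $H^1(J\times\mathbb R^2)$ and strongly in $C(J;L^2)$.

**Step 2. The limit fits into the unperturbed tube.** For $s\in Z_j\cap J$ we have $\psi_n(s)\to U_{\beta s+t_j}u(s)$ in $L^2$. Hence this limit vanishes almost everywhere outside $\omega$.

Now let $s\in K$. Then $\Theta$ is nonconstant on every neighbourhood of $s$, so the oscillation of $\theta_n$ there tends to infinity. Given any $t$, we can thus find $s_n\to s$ with $\theta_n(s_n)\equiv t\pmod{2\pi}$. Therefore
$$u(s)=0\ \text{ a.e. outside }R_t\omega,\qquad\text{for all }s\in K,\ t\in\mathbb R.\tag{19}$$
In case (ii), taking all rational $t$ shows that $u(s)=0$ for $s\in K$.

Define $v(s)=U_{t_j}u(s)$ on $Z_j\cap J$, and $v(s)=u(s)$ on $K$. Then $v\in H^1(J\times\mathbb R^2)$, and $\|\partial_sv\|=\|\partial_su\|$ and $\|\nabla v\|=\|\nabla u\|$ for almost every $s$. In case (i) this is trivial, since $v=u$. In case (ii) it holds because $u=\sum_j\mathbf 1_{Z_j}u$ is an orthogonal sum in $H^1$, and each summand is rotated rigidly.

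Put $\psi(s)=U_{\beta s}v(s)$. This function vanishes almost everywhere outside $\omega$. Since $\omega$ is Lipschitz,
$$\psi\in H^1(J;L^2(\omega))\cap L^2(J;H^1_0(\omega)).$$
Let $N,e,q,G$ be the quantities associated with $\psi$ for the unperturbed twist $\theta'=\beta$. By density, the identity (11), in the sense of distributions, and the first inequality in (13) hold for this $\psi$.

**Step 3. The limit vanishes.** Let $\gamma$ equal $1$ on $[-\ell,\ell]$, vanish off $J$, and be affine in between. By (11),
$$Q_n[\psi_n]=F_n+\int(1-\gamma)q_n,\qquad F_n:=\int\gamma e_n-\beta\int\gamma'G_n .$$
By (13), the term $\int(1-\gamma)q_n$ is at least $c\int(1-\gamma)N_n'^2$.

For $s$ in the support of $\gamma'$, the functions $\psi_n$ converge to $\psi$ strongly in $L^2_sL^2_x$ and weakly in $L^2_sH^1_0(\omega)$. Multiplication by $g$ is bounded from $H^1_0(\omega)$ to $L^2$, so $\int\gamma'G_n\to\int\gamma'G$. Weak lower semicontinuity, applied to $u_n$, now gives
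$$0\le\int\gamma q=\int\gamma e-\beta\int\gamma'G\le\liminf F_n\le\limsup Q_n[\psi_n]\le0 .$$
It follows that $q=0$ almost everywhere on $J$, and that $\int_{\mathbb R\setminus J}N_n'^2\to0$.

From $q=0$ we get $B\psi=0$ and $N'=0$. By continuity in $s$, there is a constant $f$ with $\psi(s)=f\chi$ for every $s\in J$. For $s\in K$, (19) and asymmetry show that $\psi(s)$ vanishes on a subset of $\omega$ of positive measure. Hence $f=0$.

Thus $N_n\to0$ uniformly on $J$. Since $\int_{\mathbb R\setminus J}N_n'^2\to0$, the same holds on $I$. This contradicts $\int_IN_n^2=1$. ∎

## 7. Remaining questions

The best universal constant in Theorem 2(i) lies between $2$ and $9$, and I do not know its value. The counterexamples above use non-convex cross-sections, so they leave open whether Conjecture 1 holds for all $\beta$ when $\omega$ is convex.

## References

[BAK] P. Briet, H. Abdou Soimadou, D. Krejčiřík, *Spectral analysis of sheared nanoribbons*, Z. Angew. Math. Phys. 70 (2019); arXiv:1807.10006.

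[BHK] P. Briet, H. Hammedi, D. Krejčiřík, *Hardy inequalities in globally twisted waveguides*, Lett. Math. Phys. 105 (2015), 939–958; arXiv:1406.2841.

[BKRS] P. Briet, H. Kovařík, G. Raikov, E. Soccorsi, *Eigenvalue asymptotics in a twisted waveguide*, Comm. Partial Differential Equations 34 (2009), 818–836.

[BMPP] V. Bruneau, P. Miranda, D. Parra, N. Popoff, *Eigenvalue and resonance asymptotics in perturbed periodically twisted tubes: twisting versus bending*, Ann. Henri Poincaré 21 (2020), 377–403.

[EK] P. Exner, H. Kovařík, *Spectrum of the Schrödinger operator in a perturbed periodically twisted tube*, Lett. Math. Phys. 73 (2005), 183–192.

[EKK] T. Ekholm, H. Kovařík, D. Krejčiřík, *A Hardy inequality in twisted waveguides*, Arch. Ration. Mech. Anal. 188 (2008), 245–264.

[ES] P. Exner, D. Spitzkopf, *Spectral properties of twisted soft waveguides*, arXiv:2611.06558 (2026).

[K] D. Krejčiřík, *Twisting versus bending in quantum waveguides*, Proc. Sympos. Pure Math. 77 (2008), 617–636; arXiv:0712.3371.

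[KZ] D. Krejčiřík, E. Zuazua, *The Hardy inequality and the heat equation in twisted tubes*, J. Math. Pures Appl. 94 (2010), 277–303.
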